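\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[A cusp and uniform denominators]{On a cusp and the absence of
uniform denominators in Hilbert's 17th problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 11E25, 11E76, 12D15, 14P99}

\begin{abstract}
Reznick showed that, unless every psd form of degree $m$ in $n$
variables is a sum of squares, no non-zero form multiplies all of them
into sums of squares. We give a direct proof. We write down psd forms
whose restriction to a cuspidal curve is $t^2+\ep$, and compare two
coefficients of a polynomial in $t$. Neither the closedness of the
cone of sums of squares nor any other compactness argument is needed.
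\end{abstract}

\maketitle

\section{Introduction}

Let $m$ be even. A real form $p(x_1,\dots,x_n)$ of degree $m$ is
{\it psd} if it takes no negative value on $\rr^n$, and {\it sos} if
it is a sum of squares of real polynomials. We write $P_{n,m}$ and
$\Sigma_{n,m}$ for the two resulting cones, and
$\Delta_{n,m}=P_{n,m}\setminus\Sigma_{n,m}$.

The cones coincide when $n\le 2$ or $m\le 2$ and, by a theorem of
Hilbert \cite{Hi} from 1888, when $(n,m)=(3,4)$. Thus
$\Delta_{n,m}\neq\emptyset$ implies that
\begin{equation}\label{cases}
n=3,\ m\ge 6 \qquad\text{or}\qquad n\ge 4,\ m\ge 4.
\end{equation}
Hilbert proved the converse as well. His 17th Problem, solved by
Artin, was to show that each psd form $p$ has a {\it denominator}: a
form $q\neq 0$ for which $q^2p$ is sos.

Can one denominator serve for the whole of $P_{n,m}$? Reznick
\cite{Re2} proved that it cannot if $\Delta_{n,m}\neq\emptyset$, even
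when $q^2$ is replaced by an arbitrary non-zero multiplier $h$, and
even when finitely many multipliers are allowed. We prove this for all
the pairs in \eqref{cases}, using only Lagrange interpolation in one
variable and the Cauchy--Schwarz inequality. Hilbert's theorem serves
only to translate the hypothesis $\Delta_{n,m}\neq\emptyset$ into
\eqref{cases}.

\section{What is known about uniform denominators}

If $p$ is positive definite, then $(\sum_j x_j^2)^Np$ is sos for large
$N$ \cite{Re1}. Scheiderer \cite{Sc} obtained the same conclusion for
every psd ternary form. So, at least for $n=3$, no single form defeats
every positive definite multiplier, and a counterexample has to depend
on $h$. Nor need the degree of $h$ be the obstacle: Coleman and
Pasechnik \cite{CP} have recently shown that each form in $P_{4,4}$
has a quadratic multiplier of its own, as Hilbert had shown for
$P_{3,6}$.

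The only earlier proof of Reznick's theorem known to us is the
original one. It starts from a form $p\in\Delta_{n,m}$ and rescales
the variables about a point where $h\neq0$, so that $h$ tends to a
multiple of an even power $\ell^d$ of a linear form. Robinson's theorem
\cite{Ro} that the sos cones are closed then makes $\ell^dp$ sos, and
a divisibility argument removes the factor $\ell^d$. The passage to
finitely many multipliers given in \cite{Re2} is due to Scheiderer and
uses Artin's theorem.

From Reznick we keep the idea of letting a family of forms degenerate
at a point where $h\neq 0$. His argument can start from any form in
$\Delta_{n,m}$, and so has no need of \eqref{cases}. By choosing one
particular family, we dispense with the closedness theorem, the
divisibility argument, and the prior construction of a psd form which
is not sos. The existence of such forms comes out as the case $h=1$.

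\section{Related results and a new proof}

Three earlier ideas lie behind our choice. Stengle \cite{St1} built a
psd sextic by adding the square of a cubic to a form which is
non-negative on the cubic curve, and our forms are built in the same
way. Singular points are known to obstruct sums of squares; see
Gouveia and Netzer \cite[\S4]{GN}, and especially Omar and Osserman
\cite[\S\S2--3]{OO}, who note that $x+c$ is not a sum of squares modulo
$y^2-x^3$ for any $c\ge0$. Finally, our estimate is a relative of
Stengle's proof \cite{St2} that the degrees of sums of squares
$\sigma_0,\sigma_1$ with $1-x^2+\ep=\sigma_0+(1-x^2)^3\sigma_1$ must
grow as $\ep\to0$. None of these results is assumed below.

For $0<\ep\le1$, consider the quartic
$$
f_\ep(x,y,z)=x+\ep+4\ep^{-5}\bigl((z-x^2)^2+(y^2-xz)^2\bigr).
$$
It is non-negative on $\rr^3$. This is clear where $x\ge-\ep$, so let
$x<-\ep$. If $z\le x^2/2$, the first square is at least $x^4/4$. If
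$z\ge x^2/2$, the second is at least $x^6/4$. Both bounds are at least
$\ep^5|x|/4$, and hence $f_\ep\ge x+\ep+|x|>0$.

\begin{theorem}[Reznick]
If $\Delta_{n,m}\neq\emptyset$, then for each non-zero form
$h(x_1,\dots,x_n)$ there is a form $p\in P_{n,m}$ for which $hp$ is
not sos.
\end{theorem}

\begin{proof}
Choose linear coordinates in which $\al:=h(0,\dots,0,1)\neq0$. Take
the quartic $f_\ep(x_1,x_2,x_3)$ if $n\ge4$, and the sextic
$f_\ep(x_1,x_2,x_1^2)$ if $n=3$. By \eqref{cases}, we can homogenize
it to degree $m$ with the variable $x_n$, and this gives
$p_\ep\in P_{n,m}$. On the curve $\ga(t)=(t^2,t^3,\dots,t^n,1)$ both
squares vanish, so
$$
p_\ep(\ga(t))=t^2+\ep.
$$
The restriction of a polynomial to $\ga$ never has a linear term in
$t$. In particular, $u(t):=h(\ga(t))=\al+\be t^2+\cdots$.

Suppose $hp_\ep=g_1^2+\dots+g_s^2$, and write
$$
G(t):=\bigl(g_1(\ga(t)),\dots,g_s(\ga(t))\bigr)=a+bt^2+\cdots,
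\qquad a,b\in\rr^s.
$$
Then, in the Euclidean norm,
\begin{equation}\label{norm}
|G(t)|^2=(t^2+\ep)\,u(t),
\end{equation}
and the coefficients of $1$ and $t^2$ give
\begin{equation}\label{coef}
|a|^2=\al\ep,\qquad 2\,a\cdot b=\al+\be\ep.
\end{equation}

Leading terms of squares cannot cancel, so \eqref{norm} shows that $G$
has degree at most $D:=1+\deg u$. By Lagrange interpolation,
$b=\sum_{i=0}^Dc_iG(i)$, where the real numbers $c_i$ depend only on
$D$. Since $|G(i)|^2\le(i^2+1)|u(i)|$, we get $|b|\le C$ for a
constant $C$ depending only on $u$. Now \eqref{coef} and
Cauchy--Schwarz yield
$$
(\al+\be\ep)^2\le4C^2\al\ep.
$$
As $\al\neq0$, this is false for all sufficiently small $\ep$, and for
these $hp_\ep$ is not sos.
\end{proof}

The statement for finitely many multipliers needs no further tool.

\begin{corollary}[{\cite[Corollary 2]{Re2}}]
If $\Delta_{n,m}\neq\emptyset$, then for any non-zero forms
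$h_1,\dots,h_N$ there is a form $p\in P_{n,m}$ for which none of the
products $h_kp$ is sos.
\end{corollary}

\begin{proof}
Choose coordinates in which $h_1\cdots h_N$ does not vanish at
$(0,\dots,0,1)$, and take $p=p_\ep$ with $\ep$ small enough for every
$h_k$.
\end{proof}

We close with an example, which shows that ``sufficiently small'' can
be made explicit. For $(n,m)=(3,6)$ our forms are
$$
p_\ep(x,y,z)=xz^5+\ep z^6+4\ep^{-5}(y^2z-x^3)^2.
$$
None is sos: with $h=1$, \eqref{norm} would force $G$ to have degree
one, although it has no linear term. Suppose that
$(x^2+y^2+z^2)^Np_\ep$ is sos, with $N\ge1$. Then
$u=(1+t^4+t^6)^N$, so $\al=1$, $\be=0$ and $\deg G=3N+1\le4N$. For
$|t|\le N^{-1/4}$, \eqref{norm} gives $|G(t)|^2\le2(1+2/N)^N<16$. By
\eqref{coef}, the trigonometric polynomial
$T(\theta)=a\cdot G(N^{-1/4}\sin\theta)$ therefore satisfies
$|T|\le4\sqrt\ep$ and $T''(0)=N^{-1/2}$. Bernstein's inequality states
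that $\max|T'|\le k\max|T|$ for a trigonometric polynomial of degree
at most $k$. Applying it twice, we find $N^{-1/2}\le64N^2\sqrt\ep$.
Thus the exponent in Scheiderer's theorem satisfies
$$
N\ge(4096\,\ep)^{-1/5}
$$
for the sextic $p_\ep$.

\end{document}
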